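# The minimax rate for kernel mean embeddings from the AM–GM inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tolstikhin, Sriperumbudur and Muandet proved that the mean embedding of a translation-invariant kernel on $\mathbb R^d$ cannot be estimated faster than $n^{-1/2}$. This holds in the RKHS norm and in $L^2$, over discrete distributions and over distributions with smooth densities. We prove all four cases by one short argument. It uses linearity of the embedding, Bernoulli's inequality and $a+b\ge2\sqrt{ab}$, and it quotes no testing or information inequality. It yields all eight lower bounds of their paper with larger constants, for every sample size and every non-constant kernel. The constant is optimal up to a factor $4\sqrt2$, whatever the kernel and the dimension.

## 1. Setting and statement

Let $\psi:\mathbb R^d\to\mathbb R$ be continuous, even and positive definite. Let $\mathcal H_k$ be the reproducing kernel Hilbert space (RKHS) of $k(x,y)=\psi(x-y)$. Throughout, $F$ is either $\mathcal H_k$ or $L^2=L^2(\mathbb R^d)$, with norm $\|\cdot\|$. In the second case we assume $\psi\in L^2$.

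Put $\Phi(x)=k(\cdot,x)\in F$. Then $\|\Phi(x)\|$ does not depend on $x$, and $\|\Phi(x)-\Phi(y)\|=\rho(x-y)$, where

$$
\rho(z)^2=\begin{cases}2\big(\psi(0)-\psi(z)\big),&F=\mathcal H_k,\\[2pt] 2\big(\|\psi\|_{L^2}^2-\int\psi(y)\psi(y+z)\,dy\big),&F=L^2.\end{cases}\tag{1}
$$

So $\Phi$ is bounded and continuous; in $L^2$ this is continuity of translation. The *kernel mean embedding* of a probability measure $P$ is

$$\mu(P)=\int\Phi\,dP\in F.$$

In both spaces it is the function $\psi*P$. The kernel is *characteristic* if $\mu$ is injective. Define

$$D=\sup_{x,y}\|\Phi(x)-\Phi(y)\|=\sup_z\rho(z)<\infty .$$

Distinct continuous functions are distinct in $F$. Hence $D>0$ whenever $\psi$ is not constant, and in particular whenever $k$ is characteristic.

An estimator is a measurable $F$-valued function $\hat\theta$ of $n$ independent observations $X_1,\dots,X_n$ with law $P$.

**Theorem.** *Suppose $\psi$ is not constant. Let $\mathcal P$ be the class of discrete distributions on $\mathbb R^d$, or the class of distributions with an infinitely differentiable density. For every $n\ge1$ and every $0<c<D/4$,*

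$$
\inf_{\hat\theta}\ \sup_{P\in\mathcal P}\ P^n\Big\{\|\hat\theta-\mu(P)\|\ge \frac{c}{\sqrt n}\Big\}\ \ge\ \frac14 .\tag{2}
$$

*Conversely, for every $P$ the empirical estimator $\hat\mu=\frac1n\sum_i\Phi(X_i)$ satisfies*

$$\mathbb E\|\hat\mu-\mu(P)\|^2\le \frac{D^2}{2n}.\tag{3}$$

Thus the minimax rate is $n^{-1/2}$. By (3) and Markov's inequality, (2) fails for $c>\sqrt2\,D$. The supremum of the valid constants in (2) therefore lies between $D/4$ and $\sqrt2\,D$.

## 2. Previous work and what is new

**The original proof.** The rate in these four settings is the main result of Tolstikhin, Sriperumbudur and Muandet [1, Theorems 1, 6, 9, 12], who assume that $k$ is characteristic. They also give explicit versions for radial kernels [1, Corollaries 2, 10 and Theorems 8, 13]. They use three arguments, each carried out for both norms.

- For discrete distributions, they reweight two atoms, bound a Kullback–Leibler (KL) divergence, and apply Le Cam's two-point theorem [4, Theorem 2.2].
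- For smooth densities, they translate a Gaussian by $n^{-1/2}$. The embedding depends nonlinearly on the translation, and the main work is to show that it moves far enough. This uses Bochner's theorem, the spectral description of characteristic kernels, and a strong convexity argument.
- For radial kernels and smooth densities, they obtain good dependence on $d$ from closed-form Gaussian integrals, a packing with $5^d$ points, and a many-hypotheses theorem [4, Theorem 2.5].

**The later proof.** The simplest later proof that I know of is by Cribeiro-Ramallo, Kalinke and Szabó [2, Corollary 4], building on [3]. They work on general topological spaces and perturb a base measure by a bounded continuous function. Their proof combines auxiliary lemmas on this perturbation with a KL bound and Le Cam's theorem. Their statement is asymptotic in $n$, has an unspecified constant, and concerns the RKHS norm over all distributions that have an embedding.

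**What is new.**

1. A single proof covers both norms and both classes. It is given in full in Section 3. It needs no Fourier analysis, convexity estimate or packing. It also dispenses with what [1] and [2] have in common: the KL estimate, its tensorisation, and Le Cam's theorem with the information inequalities behind it. One pointwise inequality, (5) below, replaces these.
2. The statement is stronger than that of [1]. The kernel need not be characteristic. The minimum sample size in [1, Theorems 6, 12] is removed, and $\psi\in L^1$ in [1, Theorem 12] is weakened to $\psi\in L^2$. The constant is sharp up to a universal factor for every kernel.

For example, take the Gaussian kernel, the RKHS norm and smooth densities. Then [1, Theorem 8] gives a constant below $0.013$ with probability $1/5$, while (2) allows $c=0.35$ with probability $1/4$.

**Credit for the ingredients.** Our pair of distributions is a symmetric version of the two-atom pair of [1, Theorem 1], with the atoms replaced by arbitrary distributions. Linear perturbations are also the basis of [2, 3]. Restricting a linear estimation problem to a segment of a convex class is a classical idea; see Donoho and Liu [5]. The AM–GM step is a pointwise form of the classical Hellinger affinity bound for tests; see Le Cam [6], and Juditsky and Nemirovski [7] for the use of the affinity in convex models. The upper bound (3) is standard.

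## 3. The proof

Instead of moving one bump by a small amount, we fix two bumps and move a small amount of mass from one to the other. The embedding then changes exactly linearly.

**Lemma.** *Let $\mathcal P$ be a convex set of probability measures on a measurable space, and let $\mu$ be an affine map from $\mathcal P$ to a normed space. Let $Q_0,Q_1\in\mathcal P$ and $\Delta=\|\mu(Q_1)-\mu(Q_0)\|$. For every $n\ge1$ and every estimator $\hat\theta$, there is $P\in\mathcal P$ with*

$$P^n\Big\{\|\hat\theta-\mu(P)\|\ge\frac{\Delta}{4\sqrt n}\Big\}\ge\frac14 .$$

*Proof.* Put $\varepsilon=1/(2\sqrt n)$ and

$$P_\pm=\frac{1\mp\varepsilon}{2}\,Q_0+\frac{1\pm\varepsilon}{2}\,Q_1\in\mathcal P,\qquad E_\pm=\Big\{\|\hat\theta-\mu(P_\pm)\|\ge\frac{\Delta}{4\sqrt n}\Big\}.$$

Since $\mu$ is affine, $\|\mu(P_+)-\mu(P_-)\|=\varepsilon\Delta=\Delta/(2\sqrt n)$. By the triangle inequality, every sample lies in $E_+$ or in $E_-$.

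Let $q_0,q_1$ be densities of $Q_0,Q_1$ with respect to a common $\sigma$-finite measure, for example $Q_0+Q_1$. Put $m=(q_0+q_1)/2$ and $h=(q_1-q_0)/2$. Then $P_\pm$ has density $p_\pm=m\pm\varepsilon h$. Since $|h|\le m$,

$$p_+p_-=m^2-\varepsilon^2h^2\ge(1-\varepsilon^2)m^2 .$$

Let $f_+,f_-,f$ be the $n$-fold product densities of $p_+,p_-,m$. Multiplying over the $n$ coordinates and using Bernoulli's inequality gives

$$f_+f_-\ge(1-\varepsilon^2)^nf^2\ge(1-n\varepsilon^2)f^2=\tfrac34f^2.\tag{4}$$

At every sample, both weights $1+2\cdot\mathbf 1_{E_\pm}$ are at least $1$, and at least one of them equals $3$. By AM–GM and (4),

$$(1+2\cdot\mathbf 1_{E_+})f_++(1+2\cdot\mathbf 1_{E_-})f_-\ \ge\ 2\sqrt{3f_+f_-}\ \ge\ 3f.\tag{5}$$

Each of $f_+,f_-,f$ has integral $1$, so integrating (5) gives

$$2+2P_+^n(E_+)+2P_-^n(E_-)\ge3.$$

Hence one of the two probabilities is at least $1/4$. ∎

*Proof of the Theorem.* Both classes are convex and $\mu$ is affine. So (2) follows from the Lemma once we find $Q_0,Q_1\in\mathcal P$ with $\Delta\ge4c$. Choose $x,y$ with $\|\Phi(x)-\Phi(y)\|>4c$.

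For the discrete class, take $\delta_x$ and $\delta_y$.

For the smooth class, take $N(x,\sigma^2I)$ and $N(y,\sigma^2I)$ with $\sigma>0$ small. Indeed, let $G$ be a standard Gaussian vector. Since $\Phi$ is bounded and continuous, dominated convergence gives

$$\mu\big(N(x,\sigma^2I)\big)=\mathbb E\,\Phi(x+\sigma G)\to\Phi(x)\qquad(\sigma\to0),$$

and likewise for $y$.

For (3), let $X,X'$ be independent with law $P$. Independent centred random vectors in a Hilbert space are orthogonal in expectation, so

$$\mathbb E\|\hat\mu-\mu(P)\|^2=\frac1n\mathbb E\|\Phi(X)-\mu(P)\|^2=\frac1{2n}\mathbb E\|\Phi(X)-\Phi(X')\|^2\le\frac{D^2}{2n}.\qquad∎$$

## 4. The eight bounds of [1], with their constants

The proof of the Theorem is complete. This section checks that it implies each bound of [1] exactly as stated there.

Each of those bounds has the form (2) for a particular $c$. In [1, Theorems 8, 13] the probability is $1/5$ instead of $1/4$. It therefore suffices to check $16c^2<D^2$ in each case.

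A kernel is *radial* if $\psi(x)=\int e^{-t|x|^2}\,d\nu(t)$ for a finite nonnegative measure $\nu$ on $[0,\infty)$. For $0<t_0\le t_1<\infty$ and $\beta>0$, abbreviate

$$\kappa=\frac{t_0}{e\,t_1}\cdot\frac{d}{d+2}<1,\qquad B=\beta^2\Big(\frac{\pi}{2t_1}\Big)^{d/2}.$$

The positive constant $c_\psi$ of [1] is recalled in (d) below.

| Result in [1] | Norm | Class | Parameters | $c^2$ in [1] | Lower bound on $D^2$ |
|---|---|---|---|---|---|
| Theorem 1 | $\mathcal H_k$ | discrete | $\psi(0)-\psi(z)\ge\beta$ | $\beta/18$ | $2\beta$ |
| Theorem 9 | $L^2$ | discrete | $z\ne0$ | $\rho(z)^2/36$ | $\rho(z)^2$ |
| Corollary 2 | $\mathcal H_k$ | discrete | radial, $\nu([t_1,\infty))\ge\beta$ | $\beta/36$ | $2\beta$ |
| Theorem 8 | $\mathcal H_k$ | smooth | radial, $\nu([t_0,t_1])\ge\beta$ | $\kappa\beta/2500$ | $2\beta$ |
| Corollary 10 | $L^2$ | discrete | radial, $\nu([t_0,t_1])\ge\beta$ | $B/36$ | $2B$ |
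| Theorem 13 | $L^2$ | smooth | radial, $\nu([t_0,t_1])\ge\beta$ | $\kappa B/2500$ | $2B$ |
| Theorem 6 | $\mathcal H_k$ | smooth | $c_\psi$ as in (7) | $c_\psi/8$ | $e\,c_\psi$ |
| Theorem 12 | $L^2$ | smooth | $c_\psi$ as in (7) | $c_\psi/8$ | $e\,c_\psi$ |

In every row, the last entry exceeds $16$ times the one before it. It remains to justify the last column.

**(a) Theorems 1 and 9.** Use $D\ge\rho(z)$ and (1). Theorem 9 of [1] also asserts that $\rho(z)>0$ for $z\neq0$ when $k$ is characteristic. This holds because $\rho(z)=\|\mu(\delta_z)-\mu(\delta_0)\|$.

**(b) Corollary 2 and Theorem 8.** By (1),

$$\rho(z)^2=2\int\big(1-e^{-t|z|^2}\big)\,d\nu(t).$$

Letting $|z|\to\infty$ gives $D^2=2\nu((0,\infty))\ge2\beta$.

**(c) Corollary 10 and Theorem 13.** These results assume $\int t^{-d/2}d\nu(t)<\infty$. Then $\int\psi=\int(\pi/t)^{d/2}d\nu(t)<\infty$. Since $\psi$ is bounded and nonnegative, it lies in $L^2$.

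As $|z|\to\infty$, we have $\int\psi(y)\psi(y+z)\,dy\to0$. This is clear for compactly supported functions, and follows for all of $L^2$ by approximation. Hence $D^2\ge2\|\psi\|_{L^2}^2$ by (1). Finally, $\psi(y)\ge\beta e^{-t_1|y|^2}$, so $\|\psi\|_{L^2}^2\ge B$.

**(d) Theorems 6 and 12.** The constant $c_\psi$ is defined in [1] through the Fourier transform, which is the only reason that transform appears here. Define a finite nonnegative measure $\lambda$ on $\mathbb R^d$ as follows.

- For $F=\mathcal H_k$, it is the measure in Bochner's representation $\psi(z)=\int e^{-i\langle z,w\rangle}d\lambda(w)$. In the notation of [1], $\lambda=(2\pi)^{-d/2}\Lambda_\psi$.
- For $F=L^2$, it is $|\hat\psi(w)|^2dw$, where $\hat\psi$ is the unitary Fourier transform. Theorem 12 of [1] assumes that $\psi$ is bounded and integrable, so $\psi\in L^2$.

By (1) in the first case and Plancherel's identity in the second,

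$$\rho(z)^2=2\int\big(1-\cos\langle z,w\rangle\big)\,d\lambda(w).\tag{6}$$

In [1], $c_\psi$ and $\epsilon_\psi$ are positive numbers such that

$$c_\psi\le J(u,a):=2\int e^{-|w|^2}\langle u,w\rangle^2\cos\langle a,w\rangle\,d\lambda(w)\quad\text{whenever }|u|=1,\ |a|^2\le\epsilon_\psi ,\tag{7}$$

and the lower bound is asserted for $n\ge1/\epsilon_\psi$.

Take $a=0$ in (7). The integrand vanishes at $w=0$ and is at most $|w|^2e^{-|w|^2}\le1/e$. Therefore

$$e\,c_\psi\le2\lambda(\mathbb R^d\setminus\{0\}).$$

Next, average (6) over $z\sim N(0,2sI)$ and let $s\to\infty$:

$$D^2\ge2\int\big(1-e^{-s|w|^2}\big)\,d\lambda(w)\ \longrightarrow\ 2\lambda(\mathbb R^d\setminus\{0\}).$$

Hence $D^2\ge e\,c_\psi$ for every admissible $c_\psi$. This completes the table.

Our Theorem does not need admissible $c_\psi,\epsilon_\psi$ to exist, but their existence for characteristic $k$ is quick to confirm. If $J(u,0)=0$ for a unit vector $u$, then $\lambda$ is concentrated on $u^\perp$. By (6), $\rho(u)=0$, contradicting (a). So $J(\cdot,0)>0$ on the unit sphere. Since $J$ is continuous and the sphere is compact, (7) holds for some $c_\psi,\epsilon_\psi>0$.

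## 5. Two further consequences of the Lemma

**Smaller classes and other norms.** The Lemma gives a lower bound of order $n^{-1/2}$ on any convex class on which $\mu$ is not constant, in any norm in which the embeddings are finite. For a characteristic kernel, one such class consists of the mixtures of $N(0,I)$ and $N(z,I)$ for one fixed $z\ne0$. The derivatives of any given order of these densities are uniformly bounded. So such bounds do not improve the rate either, although the constant may then depend on $d$.

**General spaces.** Corollary 4 of [2] concerns a possibly unbounded kernel $K$ on a topological space, and the convex class of all $P$ with $\int\sqrt{K(x,x)}\,dP(x)<\infty$. It assumes that the embedding is injective on this class. It also assumes that the class contains a measure $P_0$ under which some bounded continuous function is not almost surely constant.

Such a $P_0$ is not a Dirac measure, and every Dirac measure belongs to the class. Taking $Q_0=P_0$ and $Q_1=\delta_x$ gives $\Delta>0$. The Lemma therefore proves that corollary as well, for every $n\ge1$, with constant $\Delta/4$ and probability $1/4$.
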